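\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\an}{\mathrm{an}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Sym}{\operatorname{Sym}}

\title[Derivations and the algebraicity of period images]
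{Derivations, Cusp Forms, and the Algebraicity of Period Images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof that the closure of a period image in an
arithmetic quotient is quasi-projective, with ample Griffiths line
bundle. Kodaira vanishing produces an algebraic variety homeomorphic
to the closure. We then pass, finitely many times, to the subsheaf of
functions killed by the kernel of the period differential. This
recovers the analytic local rings, and a linear version of the same
step recovers the Hodge bundles. The proof needs no o-minimality,
no formal algebraization, and no algebraicity statement for
nonreduced images.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $(H_\Z,Q)$ be a polarized lattice, $D$ a connected component of
the space of pure Hodge structures on it with given Hodge numbers, and
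$\Gamma$ an arithmetic group of isometries mapping $D$ to itself.
A holomorphic map from a reduced complex space to $\Gamma\backslash D$
is a \emph{period map} if it lifts locally to $D$ and the lifts satisfy
Griffiths transversality at smooth points. Write
$\cH=F^a\supset\cdots\supset F^b\supset0$ for the Hodge filtration.
The Griffiths line bundle
$$
 \Lambda=\det F^{a+1}\otimes\cdots\otimes\det F^b
$$
descends to $\Gamma\backslash D$ when $\Gamma$ is neat, and a power of
it descends for every $\Gamma$.

\subsection*{The theorem and the method}

\begin{theorem}[Algebraicity and ampleness]\label{thm:main}
Let $\Phi:B^\an\to\Gamma\backslash D$ be a period map, where $B$ is a
reduced separated algebraic space of finite type over $\C$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The closure of $\Phi(B^\an)$ is an analytic subset of
$\Gamma\backslash D$. With its reduced structure it is the
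analytification of a quasi-projective scheme $Y$, and $\Phi$ is induced
by a dominant morphism $f:B\to Y$. When $\Phi$ is proper, $f$ is proper
and surjective.
\item The restriction of $\Lambda$ to $Y^\an$ comes from an ample
algebraic $\mathbb Q$-line bundle on $Y$.
\item If $\Gamma$ is neat, $(\cH,F^\bullet,Q)$ has an algebraic
structure on $Y$ which induces the usual one on every smooth algebraic
space mapping to $Y$.
\end{enumerate}
\end{theorem}

The idea is to algebraize the topological space of the image first,
and its local rings afterwards. Suppose that $\Gamma$ is neat, and let
$\Phi$ be a proper period map on a smooth variety $X$. Call a variety
$V$ a \emph{model} if $\Phi$ factors as
$$
 X\xrightarrow{\ g\ }V\xrightarrow{\ \phi\ }\Gamma\backslash D,
$$
with $g$ algebraic, proper and surjective, and $\phi$ holomorphic and
injective. The map $\phi$ need not be an immersion: the normalization
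of a cuspidal curve is a model of that curve.

Our main tool is an elementary statement, Lemma~\ref{lem:derivation}:
\emph{if an algebraic derivation on a model kills the functions coming
from $\Gamma\backslash D$, its kernel is the structure sheaf of another
model.} We use it twice.

The first derivation is the obstruction to lifting functions across a
square-zero thickening. Passing to its kernel shows that models exist
for all thickenings of a subvariety which has one. By induction on
dimension, this gives many sections of powers of $\Lambda$ on a
nonreduced divisor in $X$. Kodaira vanishing extends them to $X$, where
they separate the fibers of $\Phi$ and produce a model.

The second derivation is differentiation along the kernel of $d\phi$
on Zariski tangent spaces. This kernel is algebraic, because a tangent
vector of $V$ is a finite sum of derivatives taken at points of $X$,
and the jets of $\Phi$ are algebraic. After finitely many applications
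of the lemma, $\phi$ is an embedding.

\subsection*{Relation to previous work}

The quasi-projectivity of period images was conjectured by Griffiths
\cite[(10.5)]{GriffithsSurvey}. Sommese obtained it up to a proper
modification \cite{Sommese}. Bakker--Brunebarbe--Tsimerman \cite{BBT}
proved the conjecture. Their argument rests on the definability of period
maps \cite{BKT}, a GAGA theorem for definable coherent sheaves, and
Artin's contraction theorem \cite{Artin}. Liu--Shen
\cite[Theorem~1.1]{LS}, whose formulation we follow, removed
o-minimality by means of the theorem of Cattani--Deligne--Kaplan
\cite{CDK} and infinitesimal parallel transport. Both proofs algebraize
the scheme-theoretic images of all infinitesimal neighborhoods of an
exceptional set, assemble them into a formal modification, and contract
it to an algebraic space. None of these three steps occurs below.

Several ingredients are taken from these works. As in \cite{LS}, we
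start from \cite{CDK} and the Taylor series of parallel transport, and
we remove neatness with a level cover; for algebraic properties of
period jets see also \cite{BPT}. Lemma~\ref{lem:generic} is a generic
form of Sommese's construction. The square-zero extension in
Proposition~\ref{prop:thickening} comes from \cite[\S4.3]{BBT} and
\cite[\S4]{LS}, where the obstruction derivation vanishes because the
exact image is already known at the preceding order.
Lemma~\ref{lem:powers}, Proposition~\ref{prop:kodaira} and the descent of
sections through the conductor are adapted from \cite[\S5]{BBT}; we use
the first two before the image is known to be algebraic.
Hu--Liu--Shen \cite{HLS} prove a semiampleness criterion on proper
spaces by a related induction, which also lifts sections through
thickenings and extends them by Kodaira vanishing.

To our knowledge, the use of Lemma~\ref{lem:derivation} to pass between
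models, and the recovery of the image in Section~\ref{sec:recovery}, are
new. The iteration there is in the spirit of Grothendieck's factorization
of a finite epimorphism into strict ones \cite{FGA}. Some such step is
needed, since an algebraic equivalence relation neither determines the
image \cite{Kollar} nor forces it to be algebraic
\cite[Example~4.13]{BBT}.

\subsection*{Organization}

Section~\ref{sec:jets} states the neat, proper case and the classical
results that we use. Section~\ref{sec:models} treats derivations and
thickenings. Section~\ref{sec:recovery} passes from a model to the image.
Section~\ref{sec:cusp} constructs models and proves ampleness, and
Section~\ref{sec:general} deduces Theorem~\ref{thm:main}.

\section{Period maps and their jets}\label{sec:jets}

Schemes are separated and of finite type over $\C$. A variety is a
reduced scheme, possibly disconnected, and points are closed points.
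We often write $T$ for $T^\an$. We use the standard comparison theorems
\cite[Expos\'e~XII]{SGA1}: analytification is exact and faithful on
coherent sheaves, preserves reducedness, detects properness, and
commutes with higher direct images under proper morphisms; and a
constructible set has the same closure in both topologies.

Until Section~\ref{sec:general}, $\Gamma$ is neat, so that
$S=\Gamma\backslash D$ is a manifold. We choose the lattice to be
$\Gamma$-stable. Let $G=\operatorname{Aut}(H_\C,Q)$, and let $\check D$
be the $G$-orbit of flags containing $D$. An \emph{automorphic bundle}
$E$ on $S$ is the quotient by $\Gamma$ of $\check E|_D$, where
$\check E$ is a $G$-equivariant algebraic vector bundle on $\check D$.
Examples are $\cO_S$, $\cH$, $F^p$ and $\Lambda$. A \emph{source} is a
proper period map $\Phi:X\to S$ with $X$ smooth and quasi-projective.
Its image is a closed analytic set by Remmert's theorem, and we give it
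the reduced structure.

\subsection{Classical results and the proper case}

Let $\Phi:X\to S$ be a period map on a smooth variety. We use four facts
from Hodge theory.

\begin{enumerate}[label=(H\arabic*),leftmargin=*]
\item The bundle $\Phi^*\cH$ has a unique algebraic structure for which
its connection is algebraic with regular singularities. This structure
is compatible with pullback, and flat homomorphisms are algebraic
\cite[II, Theorem~5.9]{Deligne}. The subbundles $F^p$ are algebraic
\cite[(4.13)]{Schmid}.

\item If $X$ is quasi-projective, $\Phi$ extends to a source containing
$X$ as a dense Zariski open subset \cite[\S9]{GriffithsIII}.

\item For a polarized integral variation of weight zero on a smooth
variety, the integral classes of type $(0,0)$ and bounded norm form an
algebraic variety, finite over the base \cite[Theorem~1.1]{CDK}.

\item Let $X=\bar X\setminus\partial X$, with $\bar X$ smooth projective
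and $\partial X$ a simple normal crossings divisor. Then $\Phi^*\Lambda$
has a canonical extension $\bar\Lambda$ to $\bar X$. It is nef, and it is
big on each component on which $\Phi$ is somewhere immersive. The Hodge
metric has semipositive curvature on $X$. If $e$ is a local generator of
$\bar\Lambda$ and $t=z_1\cdots z_k$ a local equation of $\partial X$,
then $\|e\|^{\pm1}\le C\,\bigl|\log|t|\bigr|^N$ for some $C$ and $N$.
See \cite[\S7]{GriffithsIII}, \cite[(4.12)]{Schmid} and
\cite[\S5]{CKS}; nefness and bigness are recalled in
\cite[Lemma~6.15]{BBT}.
\end{enumerate}

By (H1), the pullback of an automorphic bundle $E$ has an algebraic
structure $E_X$, functorial in $X$. Indeed, \'etale locally
$(\Phi^*\cH,Q)$ has an algebraic isometric frame. In such a frame the
filtration is a morphism $F:X\to\check D$, and $E_X=F^*\check E$.

In (H4) we also have, locally on $\bar X$,
\begin{equation}\label{eq:lower}
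 \|e\|\ge c>0 .
\end{equation}
To see this, note that $-\log\|e\|+\varepsilon\log|t|$ is
plurisubharmonic off $\partial X$ and tends to $-\infty$ along it. On a
small polydisc it is therefore bounded by its maximum on the
distinguished boundary. Now let $\varepsilon\to0$.

Suppose that a scheme $T$ has a proper holomorphic map to $S$ and an
algebraic structure $\Lambda_T$ on the pullback of $\Lambda$.
A \emph{cusp form} on $T$ is an algebraic section $s$ of $\Lambda_T^m$,
$m>0$, whose pointwise Hodge norm tends to zero at infinity. We write
$T_s$ for its nonvanishing locus. By (H4) and \eqref{eq:lower}, the cusp
forms on a source are exactly the sections of the $\bar\Lambda^m$ that
vanish on $\partial X$.

\begin{theorem}\label{thm:proper}
Let $\Phi:X\to S$ be a source, with image $Y$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $Y$ is the analytification of a variety, and $X\to Y$ is algebraic.
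\item The restriction to $Y$ of each automorphic bundle $E$ has an
algebraic structure $E_Y$ that pulls back to $E_X$.
\item The sets $Y_s$, for cusp forms $s$ on $Y$, are a basis of the
Zariski topology. In particular, $\Lambda_Y$ is ample.
\end{enumerate}
\end{theorem}

The proof is completed in Section~\ref{sec:cusp}.

\subsection{Graphs, relations and jets}

\begin{lemma}[Graphs]\label{lem:graph}
Let $p:P\to T$ be a dominant morphism of varieties, and let $h$ be a
holomorphic map from $T$ to a scheme. If $hp$ is algebraic, so is $h$.
\end{lemma}

\begin{proof}
The graph of $h$ is the classical closure of the constructible set
$(p,hp)(P)$, so it is Zariski closed. A holomorphic map of varieties with
Zariski closed graph is algebraic \cite[Proposition~8]{Serre}.
\end{proof}

The lemma applies to homomorphisms of algebraic vector bundles, viewed as
maps to a total space. Using \'etale charts, it also applies when $T$ is
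a reduced algebraic space.

\begin{lemma}[The period relation]\label{lem:relation}
For period maps $\Phi_1,\Phi_2$ on smooth varieties $X_1,X_2$, the set
$R=\{(x_1,x_2):\Phi_1(x_1)=\Phi_2(x_2)\}$ is a closed subvariety of
$X_1\times X_2$. The tautological isomorphism between the pullbacks of
$E_{X_1}$ and $E_{X_2}$ to $R$ is algebraic.
\end{lemma}

\begin{proof}
Apply (H3) to $\operatorname{Hom}(\Phi_1^*\cH,\Phi_2^*\cH)$ on
$X_1\times X_2$. All isometries have the same norm, and the property of
being given by an element of $\Gamma$ is locally constant. The classes of
type $(0,0)$ with this property thus form a union of connected components
of a variety finite over $X_1\times X_2$. Their image is $R$. The
isomorphism is algebraic on $R_{\rm reg}$ by functoriality, hence on $R$
by Lemma~\ref{lem:graph}.
\end{proof}

\begin{corollary}\label{cor:change}
Suppose that \textup{(a)} and \textup{(b)} hold for one source $X$ with
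image $Y$. Then every period map $X'\to Y$ on a smooth variety is
algebraic and pulls $E_Y$ back to $E_{X'}$. The algebraic structures on
$Y$ and $E_Y$ are unique and independent of the source.
\end{corollary}

\begin{proof}
The regular locus of the relation $R\subset X'\times X$ dominates $X'$,
and its map to $Y$ factors algebraically through $X$. Apply
Lemma~\ref{lem:graph}. Uniqueness follows by applying the same lemma to
the identity maps.
\end{proof}

For a coherent sheaf $\cF$, let $J^n\cF$ denote its sheaf of principal
parts. It is coherent, with fiber $\cF_y/\mathfrak m_y^{n+1}\cF_y$ at $y$.
If $E$ is automorphic then so is $J^nE$, since it comes from
$J^n\check E$.

\begin{lemma}[Jets]\label{lem:jets}
For a period map $\Phi$ on a smooth variety $X$, the pullback of jets
$(J^nE)_X\to J^n(E_X)$ is algebraic.
\end{lemma}

\begin{proof}
Work in an algebraic isometric frame, with filtration $F:X\to\check D$,
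and in \'etale coordinates. For $x'$ near $x$, let $u(x,x')\in G$ be the
parallel transport from $x'$ to $x$. Up to a constant element of $G$, the
map $x'\mapsto u(x,x')F(x')$ is a local lift of $\Phi$. Hence the jet at
$F(x)$ of a section $\sigma$ of $\check E$ is sent to the jet at $x$ of
$$
 x'\longmapsto u(x,x')^{-1}\sigma\bigl(u(x,x')F(x')\bigr).
$$
Differentiating the equation of parallel transport expresses each Taylor
coefficient of $u(x,\cdot)$ at $x$ as a polynomial in the connection
matrix and its derivatives at $x$. These are regular functions of $x$.
\end{proof}

\section{Models and kernels of derivations}\label{sec:models}

In this section $S$ may be any complex manifold. An \emph{ambient
function} is the pullback of a local holomorphic function on $S$.

Let $W$ be a scheme and $\Phi:W^\an\to S$ a proper holomorphic map.
A \emph{model} of $W$ is a factorization $\Phi=\phi g^\an$ in which
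$g:W\to V$ is a proper morphism of schemes, $\cO_V\to g_*\cO_W$ is
injective, and $\phi:V^\an\to S$ is holomorphic and injective on points.
Then $g$ is surjective, and $\phi$ is a homeomorphism onto $\Phi(W)$.
Conversely, let $g$ be proper, with $\cO_V\subset g_*\cO_W$ and with the
same fibers as $\Phi$. It defines a model precisely when the ambient
functions lie in $\cO_V^\an\subset g^\an_*\cO_W^\an$.

A $\C$-derivation $\delta$ of $\cO_V$ into a coherent sheaf $\mathcal M$
is a homomorphism $\Omega_V\to\mathcal M$. It therefore extends to a
derivation $\delta^\an:\cO_V^\an\to\mathcal M^\an$. The extension is
unique by Krull's intersection theorem, since a derivation maps
$\mathfrak m^{n+1}$ into $\mathfrak m^n\mathcal M^\an$.

\begin{lemma}[Kernels of derivations]\label{lem:derivation}
Let $V$ be a scheme and $\phi:V^\an\to S$ a holomorphic map that is
injective on points. Let $\delta:\cO_V\to\mathcal M$ be a derivation into
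a coherent sheaf such that $\delta^\an$ kills the ambient functions.
Then $V'=(|V|,\ker\delta)$ is a scheme, $V\to V'$ is finite, and $\phi$
factors through $V'^{\,\an}$.
\end{lemma}

In particular, if $V$ is a model of $W$, so is $V'$.

\begin{proof}
We may take $V=\Spec A$ and $\delta:A\to M$. Put $A'=\ker\delta$. Call a
subalgebra \emph{large} if $A$ is finite over it and it separates the
points of $V$. It suffices to show that $A'$ is large. For then $A'$ is
finitely generated by the Artin--Tate lemma, and $\Spec A\to\Spec A'$ is a
finite homeomorphism. The sequence of finite $A'$-modules
$$
 0\longrightarrow A'\longrightarrow A\xrightarrow{\ \delta\ }M
$$
remains exact after localization and analytification, which gives the
structure sheaf of $V'$ and the factorization of $\phi$. Separatedness
descends along the finite surjection $V\to V'$.

Choose a radical ideal $I$ and $k\ge1$ with $I^kM=0$, and put
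$Z=\Spec A/I$. We argue by lexicographic induction on $(\dim Z,k)$. If $Z$
is empty, then $M=0$.

Suppose $k=1$. Then $\delta|_I$ is $A$-linear and $\delta(I^2)=0$. So
$\delta(I)$ is a submodule, and $\delta$ induces a derivation
$A/I\to M/\delta(I)$. Its values generate a submodule $M_1$, which is a
quotient of $\Omega_Z$. Since $\phi$ is injective, the constant rank
theorem shows that $\phi|_Z$ is an immersion at some smooth point of each
component of $Z$. There the differentials of ambient functions generate
$\Omega_Z^\an$, so $M_1$ vanishes. Thus $\dim\Supp M_1<\dim Z$, and by
induction
$$
 \ker(A\to M_1)=A'+I
$$
is large. For $i\in I$ we have $i^2,i^3\in A'$. Hence $i$ is integral over
$A'$, and its value at a point is determined by the values of $A'$. It
follows that $A'$ is large.

Suppose $k>1$. By the case $k=1$, the algebra $A_1=\ker(A\to M/IM)$ is
large, and $\phi$ factors through $\Spec A_1$. The derivation
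$\delta:A_1\to IM$ again kills the ambient functions, and its kernel is
$A'$. The radical ideal $I\cap A_1$ defines a variety of dimension
$\dim Z$, and its $(k-1)$st power kills $IM$. By induction $A'$ is large
in $A_1$, hence in $A$.
\end{proof}

\begin{proposition}[Thickenings]\label{prop:thickening}
Let $\Phi:W^\an\to S$ be proper and holomorphic. If $W_\red$ has a model,
so does $W$.
\end{proposition}

\begin{proof}
By induction on the order of nilpotence, we may assume given a model
$g:W_0\to V$ of a subscheme $W_0\subset W$ whose ideal $\cN$ has square
zero. Since $|W|=|W_0|$, there is an exact sequence of abelian sheaves
$$
 0\longrightarrow g_*\cN\longrightarrow g_*\cO_W
 \longrightarrow g_*\cO_{W_0}\longrightarrow R^1g_*\cN .
$$
Let $\delta$ be the restriction of the last map to $\cO_V$. It sends $a$
to the class of $(a_\alpha-a_\beta)$, where the $a_\alpha$ are local lifts
of $a$ to $W$. As $\cN^2=0$, it is a derivation, with values in a coherent
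sheaf. The analytic connecting map is likewise a derivation, and it
extends $\delta$, so it equals $\delta^\an$. It kills the ambient
functions, because they are defined on $W^\an$. By
Lemma~\ref{lem:derivation} we may replace $V$ by $(|V|,\ker\delta)$, and so
assume $\delta=0$.

The inverse image $\mathcal R\subset g_*\cO_W$ of $\cO_V$ is now a
square-zero extension of $\cO_V$ by the coherent sheaf $g_*\cN$. Hence
$V^+=(|V|,\mathcal R)$ is a scheme \cite[Tag 05YV]{Stacks}, again separated
and of finite type. The morphism $W\to V^+$ is proper because its reduction
is. By exactness and proper comparison, $\mathcal R^\an$ is the inverse
image of $\cO_V^\an$ in $g^\an_*\cO_W^\an$. It contains the ambient
functions, so $V^+$ is a model of $W$.
\end{proof}

\section{Recovery of the local rings and the Hodge bundles}
\label{sec:recovery}

\begin{proposition}\label{prop:recovery}
If a source has a model, then it satisfies \textup{(a)} and \textup{(b)}
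of Theorem~\ref{thm:proper}.
\end{proposition}

For a coherent sheaf $\cG$ on a variety $V$, the points of
$\mathbf V(\cG)=\Spec\Sym\cG$ are the linear forms on the fibers of $\cG$.
Let $K\subset\mathbf V(\cG)$ be a closed subvariety whose fibers $K_y$ are
linear subspaces. The sections of $\cG$ killed by $K$ form a coherent
subsheaf $K^\perp$, the part of degree one in the ideal of $K$. The quotient
$\cG/K^\perp$ is the conormal sheaf of the zero section in $K$. Since
$K^\an$ is reduced,
\begin{equation}\label{eq:perp}
 \text{a holomorphic section of $\cG$ killed by $K$ lies in }
 (K^\perp)^\an .
\end{equation}

Put $\cD_n(\cF)=\mathbf V(J^n\cF)$. Its points over $y$ are the linear
forms on $\cF_y/\mathfrak m_y^{n+1}\cF_y$, which we call
\emph{distributions} of order at most $n$. They act on holomorphic germs as
well as algebraic ones. There are closed inclusions
$\mathbf V(\cF)=\cD_0(\cF)\subset\cD_1(\cF)\subset\cdots$.

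\begin{lemma}[Annihilators of ambient sections]\label{lem:annihilator}
Let $g:X\to V$ be a model of a source, and let $E$ be an automorphic
bundle. Let $\cF\subset g_*E_X$ be a coherent subsheaf such that $\cF^\an$
contains the pullbacks of all local sections of $E$. Then the set
$K\subset\cD_1(\cF)$ of distributions killing these pullbacks is Zariski
closed.
\end{lemma}

\begin{proof}
Evaluation on a local section is continuous, so $K$ is closed in the
classical topology. We show that it is constructible.

Let $P_n$ be the variety of $n$-tuples $(\xi_1,\ldots,\xi_n)$ in
$\cD_n(E_X)$ whose base points lie in a common fiber $g^{-1}(y)$. The sum
$\sum\xi_i$ is a linear form on $(g_*E_X)_y$. Restricting it to $\cF_y$
defines a morphism
$$
 \rho_n:P_n\longrightarrow\cD_n(\cF),
$$
induced by $g^*J^n\cF\to J^nE_X$. This sum kills the sections of $E$
exactly when $\sum\Phi_*\xi_i=0$ in the dual of the fiber of $J^nE$ at
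$\phi(y)$. By Lemma~\ref{lem:jets}, each $\Phi_*\xi_i$ depends
algebraically on $\xi_i$, as a point of the dual of $(J^nE)_X$. By
Lemma~\ref{lem:relation}, the fibers of $(J^nE)_X$ at the $n$ base points
are identified algebraically. So the condition defines a Zariski closed set
$N_n\subset P_n$. If
\begin{equation}\label{eq:cover}
 \cD_1(\cF)\subset\rho_n(P_n)
\end{equation}
for one $n$, then $K=\cD_1(\cF)\cap\rho_n(N_n)$ is constructible.

To prove \eqref{eq:cover}, first fix $y$. The distributions of all orders
at $y$ form a vector space whose dual is the completion $\widehat\cF_y$.
Those in the image of some $\rho_n$ form a linear subspace. Let
$\sigma\in\widehat\cF_y$ annihilate this subspace. By flat base change,
$\sigma$ is a section of $E_X$ on $X\times_V\Spec\widehat\cO_{V,y}$, and
its Taylor series vanishes at every point of $g^{-1}(y)$. Since $g$ is
proper, these are all the closed points of that Noetherian scheme. Krull's
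theorem gives $\sigma=0$. The subspace is therefore the whole space.

Thus the increasing constructible sets $\cD_1(\cF)\cap\rho_n(P_n)$ cover
$\cD_1(\cF)$. By Baire's theorem one of them contains a dense Zariski open
set. Noetherian induction on the complement gives \eqref{eq:cover}.
\end{proof}

\begin{lemma}[Termination]\label{lem:termination}
Let $\cQ_0\supset\cQ_1\supset\cdots$ be coherent sheaves on a complex space
$Y$, with $\Supp(\cQ_k/\cQ_{k+1})=\Supp\cQ_k$ for all $k$. If these supports
are eventually constant, they are eventually empty.
\end{lemma}

\begin{proof}
Otherwise take a point $y$ of the eventual support, and the prime
$\mathfrak p\subset\cO_{Y,y}$ of an irreducible component of its germ. For
large $k$ the modules $(\cQ_{k,y})_{\mathfrak p}$ have finite length and
decrease strictly, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:recovery}]
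\emph{The local rings.}
Let $V$ be a model of the source $X$. It is reduced, and $\phi$ identifies
its underlying space with $Y$. Regard $\cQ(V)=\cO_V^\an/\cO_Y$ as a coherent
sheaf on the analytic space $Y$. Apply Lemma~\ref{lem:annihilator} with
$E=\cO_S$ and $\cF=\cO_V$. A distribution of order at most one that kills
constants is a Zariski tangent vector. Hence
$$
 K=\ker d\phi\subset\mathbf V(\Omega_V)
$$
is Zariski closed. By \eqref{eq:perp}, the derivation
$\delta:\cO_V\to\Omega_V/K^\perp$ kills the ambient functions.
Lemma~\ref{lem:derivation} gives a new model $V'=(|V|,\ker\delta)$.

If $K_y=0$, then $\phi$ is an immersion at $y$, and $\cQ(V)_y=0$. If
$K_y\ne0$, some regular function has a nonzero derivative along $K_y$, so
$\cO_{V',y}\ne\cO_{V,y}$. Therefore
$$
 \Supp\cQ(V)=\Supp\bigl(\cQ(V)/\cQ(V')\bigr)=\Supp(\cO_V/\cO_{V'}).
$$
Iterate the construction. The supports are decreasing Zariski closed subsets
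of the fixed space $|V|$, so they stabilize. By Lemma~\ref{lem:termination}
we reach a model with $\cQ(V)=0$, that is, with $V^\an=Y$. This proves (a).

\emph{The bundles.}
Let $f:X\to Y$ be the resulting morphism. Since $Y$ is reduced and $f$ is
surjective, $E|_Y$ is a subsheaf of $(f_*E_X)^\an$. Start with
$\cF_0=f_*E_X$. Given a coherent $\cF_k\subset\cF_0$ with
$E|_Y\subset\cF_k^\an$, let $K\subset\mathbf V(\cF_k)$ consist of the linear
forms killing $E|_Y$. It is Zariski closed by Lemma~\ref{lem:annihilator}.
Put $\cF_{k+1}=K^\perp$. Then $E|_Y\subset\cF_{k+1}^\an$ by \eqref{eq:perp}.

Let $\cQ_k=\cF_k^\an/(E|_Y)$. If $K_y=0$, then $\cQ_{k,y}=0$ by Nakayama's
lemma. If $K_y\ne0$, then $\cF_{k+1,y}\ne\cF_{k,y}$. So
$\Supp\cQ_k=\Supp(\cF_k/\cF_{k+1})$, and Lemma~\ref{lem:termination} gives
$\cF_k^\an=E|_Y$ for some $k$. This $\cF_k$ is locally free, and
$f^*\cF_k\to E_X$ is an isomorphism, because both statements hold after
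analytification. This proves (b).
\end{proof}

\section{Cusp forms and quasi-projectivity}\label{sec:cusp}

\subsection{Extension from a divisor}

Call a source \emph{generically injective} if $\Phi^{-1}(\Phi(x))=\{x\}$ for
all $x$ in a dense Zariski open set.

\begin{lemma}\label{lem:generic}
The image of any source is the image of a generically injective source.
\end{lemma}

\begin{proof}
Let $Y_i$ be an irreducible component of the image, and choose a connected
component $X'$ of the source mapping onto it. By Lemma~\ref{lem:relation},
the fibers of $\Phi|_{X'}$ form a proper algebraic family $R\to X'$. Over a
dense open set $X''$ this family is flat with reduced fibers. It defines a
morphism $c$ from $X''$ to the Hilbert scheme of a projective closure of
$X'$, and $c$ has the same fibers as $\Phi|_{X''}$. After shrinking $X''$,
it is a smooth surjection onto a smooth quasi-projective variety $U_i$. Then
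$\Phi$ descends to an injective period map on $U_i$. By (H2) this extends to
a source $X_i\supset U_i$ with image $Y_i$, and $\dim X_i=\dim Y_i$.

In $\coprod X_i$, the points that are not alone in their fiber form a
constructible set, by Lemma~\ref{lem:relation}. They map into the union of
the sets $\Phi(X_i\setminus U_i)$ and $Y_i\cap Y_j$, $i\ne j$. This union is
analytic and contains no $Y_i$, so the constructible set is nowhere dense.
\end{proof}

\begin{lemma}[Extension of powers]\label{lem:powers}
Let $T$ be a scheme with a line bundle $L$, and let $U\subset T$ be an open
set whose complement is locally the zero set of one function. Suppose that
the values of $s\in H^0(U,L)$, in local frames of $L$, tend to zero along
$T\setminus U$. Then some power of $s$ extends to a section on $T$ that
vanishes at every point of $T\setminus U$.
\end{lemma}

\begin{proof}
Let $\cI$ be the ideal of the reduced complement of $U$. By Artin--Rees there
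is $k\ge1$ such that $\cI^k$ has no nonzero local section supported on
$T\setminus U$. Extensions lying in $\cI^kL^n$ are then unique, so it is
enough to find them locally, for all large $n$.

Let $T=\Spec A$, $U=\Spec A_t$ and $s\in A_t$. Write $A_0$ for the image of
$A$ in $A_t$, and put $C=A_0[s]$. Then $\Spec C$ is the closure of the graph
of $s$ in $T\times\mathbf A^1$. By hypothesis it is proper, hence finite,
over $T$, and $s$ vanishes at its points with $t=0$. Consequently
$t^cC\subset A_0$ and $s^e\in tC$ for some $c$ and $e$. For $n\ge e(c+k)$ we
get $s^n\in t^kA_0$.
\end{proof}

\begin{proposition}\label{prop:kodaira}
Let $\Phi:X\to S$ be a generically injective source. Every nowhere dense
closed subscheme of $X$ is contained in an effective divisor $W$, possibly
nonreduced, with the following properties.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Each point of $X\setminus W$ is alone in its fiber of $\Phi$.
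\item For $x\notin W$, some cusp form vanishes on the scheme $W$ and not at
$x$. It can be chosen to vanish at any one given point $x'\ne x$.
\item Each cusp form on $W$ has a power that extends to a cusp form on $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\bar X$ as in (H4); then $\bar\Lambda$ is nef and big on each
component. Choose an effective divisor $\Sigma$ on $\bar X$ containing the
given subscheme, the boundary, and the points that are not alone in their
fiber. Choose a very ample line bundle $A$ with
$A\otimes\omega_{\bar X}^{-1}$ ample. By bigness there are $r>0$ and an
effective divisor $\bar W\ge\Sigma$ with
$$
 \bar\Lambda^r(-\bar W)\simeq A .
$$
Put $W=\bar W\cap X$. Then (1) holds, and the sections of $A$ give (2).

For $m\ge r$, the bundle $\bar\Lambda^m(-\bar W)$ is the tensor product of
$\omega_{\bar X}$ and an ample bundle. Kodaira vanishing gives
$H^1(\bar X,\bar\Lambda^m(-\bar W))=0$, so all sections of
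$\bar\Lambda^m|_{\bar W}$ extend to $\bar X$. Let $s$ be a cusp form on $W$.
By \eqref{eq:lower} and Lemma~\ref{lem:powers}, a power of $s$ extends to
$\bar W$ and vanishes at the points of $\partial X$. We may take its degree
to be at least $r$. Any extension to $\bar X$ is then a cusp form.
\end{proof}

For such a divisor put $Z=\Phi(W)$. It is the image of a source, namely a
resolution of $W_\red$, and $\dim Z<\dim\Phi(X)$. Suppose that
Theorem~\ref{thm:proper} holds for $Z$. By Corollary~\ref{cor:change} and
Lemma~\ref{lem:graph}, the map $W_\red\to Z$ is then algebraic and pulls
$\Lambda_Z$ back to $\Lambda_X|_{W_\red}$.

\begin{lemma}[Separation of fibers]\label{lem:separation}
In this situation, let $\mathcal A=\bigoplus_{m>0}\mathcal A_m$ be a graded
algebra of cusp forms on $X$ whose values are constant on the fibers of
$\Phi$. Assume that $\mathcal A$ contains
\begin{enumerate}[label=\textup{(\roman*)}]
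\item all cusp forms vanishing on the scheme $W$;
\item for each cusp form $s$ on $Z$ with $Z_s$ affine, a form that agrees on
$W_\red$ with the pullback of a power of $s$.
\end{enumerate}
Then some $\mathcal A_m$ has no base points and defines a morphism
$X\to\mathbf P^N$ with the same fibers as $\Phi$.
\end{lemma}

\begin{proof}
The affine sets $Z_s$ form a basis of $Z$, because any $Z_s$ contained in an
affine open set is affine. Together with Proposition~\ref{prop:kodaira}(2),
this shows that $\mathcal A$ has no common zero, and that for
$\Phi(x)\ne\Phi(x')$ some form in $\mathcal A$ vanishes at exactly one of
$x,x'$. For sufficiently divisible $m$, the finite-dimensional space
$\mathcal A_m$ therefore defines a morphism $\psi_m$. The Zariski closed sets
$\{(x,x'):\psi_m(x)=\psi_m(x')\}$ decrease when $m$ is replaced by a multiple,
and their intersection is the period relation. By Noetherianity one of them
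equals it.
\end{proof}

\subsection{Induction on the dimension}

\begin{proof}[Proof of Theorem~\ref{thm:proper}]
We induct on $\dim Y$, starting from the empty image. By
Lemma~\ref{lem:generic} and Corollary~\ref{cor:change}, we may assume that $X$
is generically injective. Choose $W$ as in Proposition~\ref{prop:kodaira}. The
theorem holds for $Z=\Phi(W)$.

\emph{Cusp forms on the source.}
The variety $Z$ is a model of $W_\red$, so Proposition~\ref{prop:thickening}
gives a model $h:W\to T$. The homeomorphism $T_\red\to Z$ is algebraic by
Lemma~\ref{lem:graph}, hence finite. Let $s$ be a cusp form of degree $m$ on
$Z$ with $Z_s$ affine. The inverse image $T_s$ of $Z_s$ is affine too.
Consider the homomorphism of coherent sheaves on $T$
$$
 h_*(\Lambda_X^m|_W)\longrightarrow h_*(\Lambda_X^m|_{W_\red}).
$$
Locally on $S$, the section $s$ extends to a holomorphic section of
$\Lambda^m$. Its class in the cokernel thus vanishes analytically, and hence
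algebraically. Since $T_s$ is affine, $s$ lifts to an algebraic section on the
open subscheme $h^{-1}(T_s)$ of $W$. By Lemma~\ref{lem:powers}, a power of the
lift extends to $W$. The extension has the same values as a power of $s$, so it
is a cusp form. By Proposition~\ref{prop:kodaira}(3), a further power extends
to a cusp form on $X$.

By Proposition~\ref{prop:kodaira}(1), these forms, and those vanishing on $W$,
are constant on the fibers of $\Phi$. Lemma~\ref{lem:separation} gives a
morphism $\psi:X\to\mathbf P^N$ with the same fibers as $\Phi$.

\emph{A model.}
Extend $\psi$ to a projective compactification $X^+$ of $X$, and let
$X^+\to\bar V\to\mathbf P^N$ be the Stein factorization. A fiber of
$X^+\to\bar V$ is connected, and its intersection with $X$ is open in it and
compact. So it lies in $X$ or misses $X$. Thus $X$ is the inverse image of an
open set $V\subset\bar V$. The morphism $g:X\to V$ is proper, and
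$g_*\cO_X=\cO_V$. Hence $\Phi$ factors through a finite holomorphic map
$V\to Y$. The inverse image of $Z$ is the closed subvariety $W'=g(W)$, and the
map is injective outside $W'$. By Lemma~\ref{lem:graph}, $W'\to Z$ is a finite
surjective morphism.

Both $V$ and $Z$ are quasi-projective, so their finite subsets have affine
neighborhoods. Under this hypothesis the pushout $V'=V\sqcup_{W'}Z$ of ringed
spaces is a scheme, and $V\to V'$ is finite \cite[Th\'eor\`eme~5.4]{Ferrand}.
Its structure sheaf consists of the functions on $V$ whose restriction to $W'$
comes from $Z$. It is of finite type by Artin--Tate, and separated because $V$
is. The description of $\cO_{V'}$ persists after analytification, so
$\cO_{V'}^\an$ contains the ambient functions. As $X\to V'$ has the same fibers
as $\Phi$, it is a model. Proposition~\ref{prop:recovery} now gives (a) and
(b).

\emph{Cusp forms on the image.}
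The morphism $f:X\to Y$ is proper and birational. Let
$\mathfrak c\subset\cO_Y$ be the annihilator of $f_*\cO_X/\cO_Y$. The module
$\bigoplus_nf_*(\mathfrak c^n\cO_X)$ is finite over
$\bigoplus_n\mathfrak c^n$ \cite[3.3.2]{EGA}. For large $n$ we therefore have
$$
 f_*(\mathfrak c^{n+1}\cO_X)=\mathfrak c\,f_*(\mathfrak c^n\cO_X)\subset\cO_Y .
$$
Choose $W$ anew in Proposition~\ref{prop:kodaira}, containing the subscheme
defined by $\mathfrak c^{n+1}\cO_X$. Then $f_*\cI_W$ is an ideal of $\cO_Y$. It
defines the scheme-theoretic image $Z^+$ of $W$ in $Y$. The reduction of $Z^+$
is the new $Z=\Phi(W)$, to which the induction hypothesis applies; by
Corollary~\ref{cor:change}, the two algebraic structures on $(Z,\Lambda_Z)$
agree.

A section of $\Lambda_X^m$ descends to $Y$ if its restriction to $W$ comes from
$Z^+$. Indeed, it differs locally from a section of $\Lambda_Y^m$ by an element
of $f_*\cI_W\otimes\Lambda_Y^m\subset\Lambda_Y^m$. In particular, the cusp forms
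vanishing on $W$ descend. Next let $s$ be a cusp form on $Z$ with $Z_s$ affine.
It lifts to the affine open subscheme of $Z^+$ with reduction $Z_s$. By
Lemma~\ref{lem:powers}, a power of the lift extends to a cusp form on $Z^+$.
Pull this back to $W$ and extend a power to $X$ by
Proposition~\ref{prop:kodaira}(3). The result descends to $Y$.

Lemma~\ref{lem:separation} therefore applies to the algebra of cusp forms on
$Y$. They have no common zero, and those of some degree $m$ define an injective
morphism $Y\to\mathbf P^N$. This morphism is quasi-affine by Zariski's main
theorem, so $\Lambda_Y$ is ample. Finally, let $t$ be a section of a positive
power of $\Lambda_Y$ and $s$ a cusp form on $Y$. Since $f^*t$ has poles of
finite order along $\partial X$, the product $ts^n$ is a cusp form for large
$n$. The sets $Y_{ts^n}=Y_t\cap Y_s$ form a basis, which proves (c).
\end{proof}

\section{General sources and arithmetic groups}\label{sec:general}

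\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a dense open subspace $U\subset B$ that is a smooth affine scheme.

\emph{Neat groups.}
By (H2), $\Phi|_U$ extends to a source $X$. Its image $Y$ is the closure of
$\Phi(U)$, and so of $\Phi(B)$. Theorem~\ref{thm:proper} makes $Y$
quasi-projective, with $\Lambda_Y$ ample. Since $B$ is reduced, $\Phi$ factors
through a holomorphic map $f:B\to Y$. It is algebraic on $U$, hence algebraic by
Lemma~\ref{lem:graph}, and it is dominant.

The bundles $\cH$ and $F^p$ are automorphic. The inclusions between them and the
form $Q$ are algebraic on $X$, hence on $Y$ by Lemma~\ref{lem:graph}. Let
$X'\to Y$ be any morphism from a smooth variety. By generic smoothness of
$(X'\times_YX)_\red\to X'$, it lifts locally to $X$ over a dense open set. It is
therefore horizontal there, and so everywhere. Corollary~\ref{cor:change} gives
(iii) for $X'$, and \'etale charts give it for smooth algebraic spaces.

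\emph{Arbitrary groups.}
Choose a neat normal subgroup $\Gamma'\subset\Gamma$ of finite index, and put
$\Delta=\Gamma/\Gamma'$ and $S'=\Gamma'\backslash D$. By the identity theorem,
any two lifts of $\Phi$ to $S'$ on a connected open subset of $U^\an$ differ by
an element of $\Delta$, and they coincide if they have a common germ. The germs
of lifts thus form a finite covering $U'\to U$. It carries an action of $\Delta$
and an equivariant period map to $S'$. The covering and the action are algebraic
by the Riemann existence theorem \cite[Expos\'e~XII, 5.1]{SGA1}.

By the neat case, the closure $Y'\subset S'$ of the image of $U'$ is
quasi-projective, and $U'\to Y'$ is a dominant morphism. The group $\Delta$
preserves $Y'$. It acts on $\cH_{U'}$ by flat isomorphisms, which are algebraic
by (H1). Lemma~\ref{lem:graph} now shows that its actions on $Y'$ and on
$\Lambda_{Y'}$ are algebraic.

Let $Y=Y'/\Delta$. Stabilizers act trivially on the fibers of
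$\Lambda_{Y'}^{|\Delta|}$, so this bundle descends to $Y$. The descent is ample:
the products $\prod_{\gamma\in\Delta}\gamma^*t$, for sections $t$ of powers of
$\Lambda_{Y'}$ with $Y'_t$ affine, have affine nonvanishing loci covering $Y$.
Taking $\Delta$-invariants is exact and commutes with analytification. Hence
$Y^\an$ is the reduced closed subspace $Y'^{\,\an}/\Delta$ of
$S'/\Delta=\Gamma\backslash D$, and the descended bundle analytifies to
$\Lambda^{|\Delta|}$. This subspace is the closure of $\Phi(B)$. The holomorphic
map $f:B\to Y$ becomes algebraic on $U'$, so it is algebraic by
Lemma~\ref{lem:graph}, and it is dominant.

\emph{Properness.}
If $\Phi$ is proper, then $f^\an$ is proper with dense image, hence surjective.
Chow's lemma gives a proper surjection $B'\to B$ from a scheme. The morphism
$B'\to Y$ is proper because its analytification is. Therefore $f$ is proper.
\end{proof}

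\end{document}
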